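\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\E}{\mathbf{E}}

\title{On the expected diameter of a stochastic convex-hull:\\ a short proof using only the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Suppose that each of $n$ points in $\mathbb{R}^d$ is present independently with a given probability.
Xue, Li, and Janardan proved that the expected diameter of the convex hull of the present points can be deterministically 1.633-approximated in $O(n^5 \log n + dn^2)$ time.
We give a short, self-contained proof of this theorem, consisting of one induction and one use of the triangle inequality.
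The proof yields the factor $4/3$ in $O(n^4+dn^2)$ time, and it applies to every metric space.
\end{abstract}

\section{Introduction}
The diameter is among the most basic measures of the size of a convex hull.
When the data are unreliable, it is common to let each point exist independently with some known probability.
The hull then becomes a random polytope, called a \textit{stochastic convex hull} (SCH), and one asks for its expected diameter.
This is an average over exponentially many outcomes, and it is \#P-hard to compute exactly when the dimension is part of the input \cite{xlj}.

The main theorem of Xue, Li, and Janardan \cite[Theorem~5]{xlj} gives a deterministic 1.633-approximation of this quantity in $O(n^5\log n+dn^2)$ time, for $n$ points in $\mathbb{R}^d$.
In this paper, we prove that theorem by a simpler argument, which needs no Euclidean geometry.
The separate results of \cite{xlj} on width and combinatorial complexity in fixed dimension are not considered here.

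\subsection{Related work}
Huang and Li \cite{hl} obtained a fully polynomial-time randomized approximation scheme for the expected diameter in a metric space.
In the plane, a deterministic $(2/\sqrt{3})$-approximation is due to Li et al.\ \cite{li}.

The closest work is \cite{xlj}, which contains the only earlier proof of the theorem that we know of.
That proof assigns to each outcome a \textit{witness sequence} of five points.
Two trigonometric lemmas bound the diameter in terms of these points, one when a certain angle is large and one when it is small, and balancing the two bounds gives 1.633.
The probabilities of all witness sequences are then computed, first in $O(n^6)$ time and, after a further refinement, in $O(n^5\log n)$ time.
We need none of these steps.
We do borrow the \textit{critical pair} that is used for the easy 2-approximation in \cite[Appendix~A]{xlj}.

Our other ingredient is to condition on an event and then replace the resulting distribution by the product of its marginals.
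This is a standard device in approximate inference, known as assumed-density filtering \cite{bk,minka}.
What we add is a worst-case guarantee for it in the present setting (Lemma~\ref{lem-est}), which we have not seen elsewhere.
For unit weights, that lemma estimates the probability that a monotone 2-DNF formula is true.
Under the uniform distribution, deterministic approximation schemes for such formulas are known by other methods; see Trevisan \cite{trevisan}.
No result from the literature is used in our proofs.

\subsection{Our results}
\textbf{Expected diameter.}
We give a deterministic $4/3$-approximation running in $O(n^4+dn^2)$ time (Theorem~\ref{thm-diam}), which implies \cite[Theorem~5]{xlj}.
The idea is as follows.
Once the critical pair is fixed, the diameter lies between a known number $r$ and $2r$.
It is then enough to estimate the expected excess over $r$ within a factor of 2, and a single pass over the pairs of points does so.
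Sec.~\ref{sec-diam} contains the whole proof.
\smallskip

\noindent
\textbf{Supplements.}
The appendices are not needed for the theorem.
Appendix~\ref{app-sharp} shows that the same algorithm in fact achieves the factor $4-2\sqrt{2}<1.172$.
Appendix~\ref{app-bits} deals with bit complexity.

\subsection{Preliminaries}
A \textit{stochastic dataset} $\mathcal{S}=(S,\pi)$ consists of a finite set $S \subseteq \mathbb{R}^d$ and a function $\pi:S\rightarrow[0,1]$.
We write $R\sim\pi$ for a \textit{realization}, that is, a random subset of $S$ containing each point $a$ independently with probability $\pi(a)$.
The diameter of the convex hull of $R$ equals $\diam(R)=\max_{a,b\in R}\dist(a,b)$, which we take to be 0 when $R$ is empty.
The quantity to be approximated is
\begin{equation*}
\diam_\mathcal{S}=\E_{R\sim\pi}[\diam(R)].
\end{equation*}
As in \cite{xlj}, a $\delta$-\textit{approximation} is a number in $[\diam_\mathcal{S}/\delta,\ \diam_\mathcal{S}]$, and running times count operations on real numbers.

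\section{Approximating the expected diameter} \label{sec-diam}
Let $\mathcal{S}=(S,\pi)$ be a stochastic dataset with $S=\{a_1,\dots,a_n\}$.
We first estimate the expected weight of the heaviest pair in a realization, for arbitrary weights on the pairs.
We then apply this estimate to the diameter.

\subsection{The heaviest pair}
Let $L$ be a list of distinct two-element subsets of $S$, called \textit{pairs}, which have nonnegative weights and are sorted from heaviest to lightest.
For $R\subseteq S$, let $f_L(R)$ be the largest weight of a pair of $L$ contained in $R$, or 0 if there is no such pair.
Put $M(L,\pi)=\E_{R\sim\pi}[f_L(R)]$.

We define an estimate $\est(L,\pi)$ recursively.
If $L$ is empty, it is 0.
Otherwise, let $\{u,v\}$ be the first pair of $L$, let $w$ be its weight, and let $L'$ be the rest of the list.
Write $p=\pi(u)$, $q=\pi(v)$, and $y=pq$.
If $y=1$, set $\est(L,\pi)=w$.
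If $y<1$, the probabilities that $u$ and $v$ are present, given that they are not both present, are respectively
\begin{equation*}
p'=\frac{p-y}{1-y}\leq p \qquad\text{and}\qquad q'=\frac{q-y}{1-y}\leq q.
\end{equation*}
Let $\pi'$ agree with $\pi$ except that $\pi'(u)=p'$ and $\pi'(v)=q'$, and set
\begin{equation} \label{eq-est}
\est(L,\pi)=yw+(1-y)\est(L',\pi').
\end{equation}
Each step changes only two probabilities, so the recursion takes constant time per pair.

\begin{lemma} \label{lem-est}
$\est(L,\pi)\leq M(L,\pi)\leq 2\est(L,\pi)$.
\end{lemma}
\textit{Proof.}
We use induction on the length of $L$, for all $\pi$ simultaneously.
If $L$ is empty or $y=1$, the estimate is exact.
Otherwise, let $X_u,X_v$ be the indicators of $u\in R$ and $v\in R$, let $T=R\setminus\{u,v\}$, and define
\begin{equation*}
\alpha=f_{L'}(T),\qquad \beta=f_{L'}(T\cup\{u\})-\alpha,\qquad \gamma=f_{L'}(T\cup\{v\})-\alpha.
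\end{equation*}
Note that $\beta,\gamma\in[0,w]$.
Since no pair of $L'$ contains both $u$ and $v$,
\begin{equation} \label{eq-expand}
f_{L'}(R)=\alpha+\max\{\beta X_u,\gamma X_v\}=\alpha+\beta X_u+\gamma X_v-\min\{\beta,\gamma\}X_uX_v.
\end{equation}
We take the expectation of Equation~\ref{eq-expand} in two experiments: $R\sim\pi$ conditioned on $\{u,v\}\not\subseteq R$, and $R\sim\pi'$.
In both, $T$ has the same distribution and is independent of $(X_u,X_v)$, and the means of $X_u,X_v$ are $p',q'$.
The mean of $X_uX_v$ is 0 in the first experiment and $p'q'$ in the second.
The second expectation is $M(L',\pi')$, so the first is $M(L',\pi')+p'q'\,\E[\min\{\beta,\gamma\}]$.
As $f_L(R)$ equals $w$ when $\{u,v\}\subseteq R$ and $f_{L'}(R)$ otherwise, we obtain
\begin{equation} \label{eq-step}
M(L,\pi)=yw+(1-y)M(L',\pi')+(1-y)\,p'q'\,\E[\min\{\beta,\gamma\}].
\end{equation}
The last term lies in $[0,yw]$, because $p'q'\leq pq=y$.
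By the induction hypothesis,
\begin{equation*}
yw+(1-y)\est(L',\pi')\leq M(L,\pi)\leq 2yw+2(1-y)\est(L',\pi'),
\end{equation*}
which is the claim, by Equation~\ref{eq-est}.
\hfill $\Box$

\subsection{An $(n,d)$-polynomial-time approximation algorithm} \label{sec-alg}
Realizations with fewer than two points contribute nothing to $\diam_\mathcal{S}$.
In any other realization $R$, let $a_i$ be the point of least index, and let $a_j$ be the point of $R$ farthest from $a_i$, with ties broken in favor of the smaller index.
Following \cite{xlj}, we call $(a_i,a_j)$ the \textit{critical pair} of $R$.

Fix $i<j$ and put $r_{ij}=\dist(a_i,a_j)$.
The critical pair is $(a_i,a_j)$ exactly when $R$ contains $a_i,a_j$ and avoids
\begin{equation*}
F_{ij}=\{a_k: k<i,\ \text{ or }\dist(a_i,a_k)>r_{ij},\ \text{ or }(\dist(a_i,a_k)=r_{ij}\text{ and }k<j)\}.
\end{equation*}
Neither $a_i$ nor $a_j$ lies in $F_{ij}$, so this event has probability $P_{ij}=\pi(a_i)\pi(a_j)\prod_{a\in F_{ij}}(1-\pi(a))$.
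If $P_{ij}>0$, then conditioned on the event we have $R\sim\pi_{ij}$, where $\pi_{ij}$ equals 1 on $\{a_i,a_j\}$, 0 on $F_{ij}$, and $\pi$ elsewhere.
Let $L_{ij}$ list all pairs of $S$ from longest to shortest, giving $\{u,v\}$ the weight $\max\{\dist(u,v)-r_{ij},0\}$.
The algorithm outputs
\begin{equation*}
\diam_\mathcal{S}^*=\sum_{i<j}P_{ij}\cdot\big(r_{ij}+\est(L_{ij},\pi_{ij})\big).
\end{equation*}

\begin{lemma} \label{lem-ratio}
$\frac{3}{4}\diam_\mathcal{S}\leq\diam_\mathcal{S}^*\leq\diam_\mathcal{S}$.
\end{lemma}
\textit{Proof.}
Condition on a critical pair $(a_i,a_j)$ with $P_{ij}>0$, and write $r=r_{ij}$ and $M=M(L_{ij},\pi_{ij})$.
The set $R$ contains $a_i,a_j$, and all its points are within distance $r$ of $a_i$.
By the triangle inequality, $r\leq\diam(R)\leq 2r$.
Hence $f_{L_{ij}}(R)=\diam(R)-r\leq r$, so the conditional expected diameter is $r+M$, and $M\leq r$.
Lemma~\ref{lem-est} now gives
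\begin{equation*}
\tfrac{3}{4}(r+M)\ \leq\ r+\tfrac{1}{2}M\ \leq\ r+\est(L_{ij},\pi_{ij})\ \leq\ r+M.
\end{equation*}
Multiplying by $P_{ij}$ and summing over $i<j$ completes the proof.
\hfill $\Box$
\medskip

\noindent
We compute and sort the pairwise distances once, in $O(dn^2+n^2\log n)$ time.
After that, each of the $O(n^2)$ summands of $\diam_\mathcal{S}^*$ takes $O(n^2)$ time.
This proves the following.
\begin{theorem} \label{thm-diam}
A $4/3$-approximation of $\diam_\mathcal{S}$ can be computed deterministically in $O(n^4+dn^2)$ time.
In particular, a $1.633$-approximation can be computed deterministically in $O(n^5\log n+dn^2)$ time.
\end{theorem}

The coordinates were used only to compute the distances.
The same algorithm therefore gives a $4/3$-approximation in $O(n^4)$ time for any $n$-point metric space given by its distance matrix.

\newpage
\appendix
{\huge \bf \noindent Appendix}

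\section{Improving the analysis of the algorithm} \label{app-sharp}
We show that $\diam_\mathcal{S}\leq\kappa\cdot\diam_\mathcal{S}^*$ for $\kappa=4-2\sqrt{2}<1.172$.

First suppose that all weights in $L$ are 1, and put $Z=1-M(L,\pi)$ and $Q=1-\est(L,\pi)$.
We claim that $Z\geq Q^2$.
This is clear if $L$ is empty or $y=1$.
Otherwise, define $Z',Q'$ in the same way from $(L',\pi')$, so that $Q=(1-y)Q'$.
In the notation of Lemma~\ref{lem-est}, we have $p'=p(1-q')$, $q'=q(1-p')$, and $\min\{\beta,\gamma\}\leq 1-\alpha$.
Thus
\begin{equation*}
p'q'\,\E[\min\{\beta,\gamma\}]\ \leq\ y\,(1-p')(1-q')\,\E[1-\alpha]\ \leq\ yZ',
\end{equation*}
since $(1-p')(1-q')\E[1-\alpha]$ is the probability that $R\sim\pi'$ avoids $u,v$ and contains no pair of $L'$.
Equation~\ref{eq-step} now gives $Z\geq(1-y)^2Z'$, and the claim follows by induction.

Next, fix $i<j$ with $P_{ij}>0$, and write $r=r_{ij}$ and $L=L_{ij}$.
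For $t\geq0$, let $L_t$ be the prefix of $L$ formed by the pairs of weight greater than $t$, with their weights reset to 1.
Let $Z_t,Q_t$ be the above quantities for $(L_t,\pi_{ij})$.
Since $1-Z_t$ is the probability that $f_L(R)>t$, and $f_L(R)\leq r$, we have $M(L,\pi_{ij})=\int_0^r(1-Z_t)\,dt$.
Also, $\est(L,\pi_{ij})=\int_0^\infty(1-Q_t)\,dt$, because the estimate is a nonnegative linear combination of the weights in which the $k$-th coefficient depends only on $\pi_{ij}$ and the first $k$ pairs.
Finally, $\kappa(2-Q)-(2-Q^2)=(Q-2+\sqrt{2})^2\geq0$ for every $Q$.
Therefore,
\begin{equation*}
r+M(L,\pi_{ij})\ \leq\ \int_0^r(2-Q_t^2)\,dt\ \leq\ \kappa\int_0^r(2-Q_t)\,dt\ \leq\ \kappa\big(r+\est(L,\pi_{ij})\big).
\end{equation*}
Multiplying by $P_{ij}$ and summing proves the bound.

\section{Computing with finite precision} \label{app-bits}
Repeated exact updates of the probabilities may produce very long fractions.
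We show that, for rational input, rounding gives a 1.633-approximation with polynomially many bit operations.

Put $\varepsilon=1/(3n^2)$.
In each step of the recursion, round $p'$ and $q'$ down to $O(\log n)$ significant bits, with relative error at most $\varepsilon$, and continue with the resulting function $\pi''$ in place of $\pi'$.
We can sample $R\sim\pi''$ by sampling $R\sim\pi'$ and then deleting $u$ and $v$ independently, each with probability at most $\varepsilon$.
A heaviest pair survives with probability at least $(1-\varepsilon)^2$, so
\begin{equation*}
(1-\varepsilon)^2M(L',\pi')\leq M(L',\pi'')\leq M(L',\pi').
\end{equation*}
For a list of $m\leq n^2/2$ pairs, the induction in Lemma~\ref{lem-est} then gives $\est\leq M\leq2(1-\varepsilon)^{-2m}\est\leq3\est$.

To bound the lengths of the numbers, let $\eta$ be the smallest positive value among all $\pi(a)$ and $1-\pi(a)$ in the input.
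During a run of the recursion, a probability equal to 1 remains 1, and no probability increases.
Since $p'=p(1-q)/(1-pq)$, either $p'=0$ or $p'\geq\eta p$, and likewise for $q'$.
Every nonzero value of the updated function $\pi''$ is thus at least $\eta(\eta/2)^m$, and so has polynomially many bits.

Lastly, replace each distance by a rational lower estimate within a factor of 1.01, and use these estimates throughout Sec.~\ref{sec-alg}.
This lowers the expected diameter by a factor of at most 1.01, and the bound $M\leq r$ in Lemma~\ref{lem-ratio} becomes $M\leq1.02\,r$.
The output is still at most $\diam_\mathcal{S}$, and the approximation factor is at most
\begin{equation*}
1.01\cdot\max_{0\leq M\leq 1.02r}\frac{r+M}{r+M/3}=1.01\cdot\frac{2.02}{1.34}<1.633.
\end{equation*}

\end{document}
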